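\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{L}}
\newcommand{\PSU}{\operatorname{U}}
\newcommand{\PSp}{\operatorname{S}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\OO}{\operatorname{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem}
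\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{On Baer's question for two conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x,y$ be elements of a finite group $G$ such that $\langle x,y^g\rangle$
is a $p$-group for all $g\in G$. Guralnick and Malle proved that $x$ and $y$
commute modulo $O_p(G)$ if none of these $p$-groups has a section
$Z_p\wr Z_p$. We show that it is enough for the single group
$\langle x,y\rangle$ to have no quotient $Z_p\wr Z_p$. For odd $p$ we remove
the wreath product hypothesis altogether, and determine exactly which elements
of $\langle x,y\rangle$ are forced to lie in $O_p(G)$. For $p\ge5$ we also
characterize all such pairs by their action on chief factors.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the following classical result, a short proof of which
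is given in \cite{AL}.

\begin{thmA}[Baer--Suzuki]
 Let $G$ be a finite group, $p$ a prime and $x\in G$. If
 $\langle x,x^g\rangle$ is a $p$-group for every $g\in G$, then $x\in O_p(G)$.
\end{thmA}

As recorded in \cite{GM}, Baer asked what remains of this when the second
generator comes from a different class. Extending the terminology of
\cite{GM}, we say that $p$-subgroups $A,B$ form a \emph{Baer--Fischer pair}
in $G$ if $\langle A,B^g\rangle$ is a $p$-group for all $g\in G$, and similarly
for elements. The members of such a pair need not commute modulo $O_p(G)$. For
instance, in $H\wr Z_p$ with $O_p(H)=1$ one may take the top group $Z_p$ (cyclic
of order $p$) and a nontrivial $p$-subgroup of one copy of $H$.

For $p\ge5$, Guralnick, Malle and Tiep \cite[Thm.~1.9]{GMT} recovered the
conclusion of Baer--Suzuki when the two classes generate the same subgroup.
Without an assumption of that kind, the best result known to us is due to
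Guralnick and Malle \cite[Thm.~1.1]{GM}:

\begin{thmA}
 Let $C,D$ be normal subsets of a finite group $G$. Suppose that every
 $\langle c,d\rangle$ with $c\in C$, $d\in D$ is a $p$-group, and that none of
 these groups has a section $Z_p\wr Z_p$. Then $[C,D]\le O_p(G)$.
\end{thmA}

More recent variations, such as \cite{GTT,PS,TV}, go in other directions.
We strengthen the above theorem in two ways. Sections are replaced by
quotients, and the condition is imposed on one pair only.

\begin{thm}\label{thm:main}
 Let $p$ be any prime and $(x,y)$ a Baer--Fischer pair of $p$-elements in a
 finite group $G$. If $\langle x,y\rangle$ has no quotient isomorphic to
 $Z_p\wr Z_p$, then $[x,y]\in O_p(G)$.
\end{thm}

The condition on quotients is familiar from Yoshida's transfer theorem
\cite{Yo}. It is much weaker than the one on sections: for $p\ge5$, every
finite $p$-group is a section of a two-generator $p$-group which satisfies it
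(Example~\ref{ex:triangle}).

Our second aim is to answer Baer's question with no wreath product hypothesis
at all. Let $Q=\langle A,B\rangle$ be a finite $p$-group acting on a finite set
$\Omega$. Form the bipartite graph whose vertices are the $A$-orbits and the
$B$-orbits, with one edge from $\omega A$ to $\omega B$ for each
$\omega\in\Omega$. Call $\Omega$ a \emph{forest} if this graph has no cycles
(in particular, no multiple edges), and put
$$R(A,B):=\{z\in Q\mid z\text{ acts trivially on every forest}\}.$$
This normal subgroup depends only on $Q$, $A$ and $B$. For cyclic $A$ and $B$,
transitive forests are the tree-like pairs of permutations of
\cite[\S6.7]{Ne}.

\begin{thm}\label{thm:exact}
 Let $p$ be a prime.
 \begin{enumerate}[\rm(a)]
  \item Let $(A,B)$ be a Baer--Fischer pair of $p$-subgroups of a finite group
   $G$. Assume that $p\ge5$, or that $p=3$ and $A,B$ are cyclic, or that $G$
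   is solvable. Then $R(A,B)\le O_p(G)$.
  \item Every finite $p$-group $\langle A,B\rangle$ embeds in a finite solvable
   group $G$ in which $(A,B)$ is a Baer--Fischer pair and $O_p(G)=R(A,B)$.
 \end{enumerate}
\end{thm}

Thus for odd $p$, Baer's hypothesis forces exactly the subgroup
$R(\langle x\rangle,\langle y\rangle)$ of $\langle x,y\rangle$ into $O_p(G)$.
Here are two concrete consequences.

\begin{cor}\label{cor:main}
 Under the hypotheses of Theorem~\ref{thm:exact}(a) we have:
 \begin{enumerate}[\rm(a)]
  \item Either $[A,B]\le O_p(G)$, or there is an epimorphism
   $\langle A,B\rangle\to Z_p\wr Z_p$ which maps one of $A,B$ onto the top
   group and the other onto a coordinate subgroup of the base group.
  \item If $A=\langle x\rangle$, $B=\langle y\rangle$ and
   $(xy)^{p^n}\in O_p(G)$, then the image of $\langle x,y\rangle$ in $G/O_p(G)$
   has exponent at most $p^n$ and derived length at most $n$.
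 \end{enumerate}
\end{cor}

The case $y=x^{-1}$, $n=0$ of (b) is the assertion of Baer--Suzuki. For $p\ge5$
our method also yields a necessary and sufficient condition in terms of $G$.

\begin{thm}\label{thm:chief}
 Let $p\ge5$. Two $p$-subgroups $A,B$ of a finite group $G$ form a
 Baer--Fischer pair if and only if $X=C_X(A)\,C_X(B^g)$ for all $g\in G$ and
 all chief factors $X$ of $G$ that are not $p$-groups.
\end{thm}

For $p=2$ and $p=3$, Theorem~\ref{thm:chief} is false, and so is
Theorem~\ref{thm:exact}(a) for arbitrary $A,B,G$ (Examples~\ref{ex:G2}
and~\ref{ex:Sp4}). One case is left undecided: we do not know whether
Theorem~\ref{thm:exact}(a) holds for cyclic $2$-subgroups of non-solvable
groups. This is why Theorem~\ref{thm:main} needs a separate proof for $p=2$.
For non-solvable groups our results depend on the classification of finite
simple groups, mainly through the results on almost simple groups in
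\cite{GM,GMT}.

Section~\ref{sec:actions} contains elementary lemmas on actions of $p$-groups.
In Section~\ref{sec:proof} we deduce Theorems~\ref{thm:exact}
and~\ref{thm:chief} and Corollary~\ref{cor:main}, and hence
Theorem~\ref{thm:main} for odd $p$. This uses one statement about the prime
$3$, which is established in Section~\ref{sec:3}. The case $p=2$ of
Theorem~\ref{thm:main} occupies Section~\ref{sec:2}.

\section{On $p$-group actions}\label{sec:actions}

Let $\cA=(A_1,\ldots,A_s)$ be a sequence of subgroups generating a finite
$p$-group $Q$, and let $Q$ act on a finite group $N$. We call $\cA$
\emph{compatible} on $N$ if $\langle A_1^{n_1},\ldots,A_s^{n_s}\rangle\le
N\rtimes Q$ is a $p$-group for all $n_i\in N$. We call it \emph{rigid} on $N$ if
$$|N:C_N(Q)|=\prod_i|N:C_N(A_i)|.$$
Rigidity says that any cosets $C_N(A_i)n_i$, $1\le i\le s$, have a common
element. So it implies compatibility, and for $s=2$ it means
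$N=C_N(A_1)C_N(A_2)$.

Both properties depend only on the images of the $A_i$ in $\Aut(N)$.
Compatibility passes to $Q$-invariant subgroups, and rigidity to direct
products. If $Q$ acts by conjugation inside some group $NQ$, then compatibility
can be tested there, as the kernel of $N\rtimes Q\to NQ$ is a $p$-group. In
particular a Baer--Fischer pair in $G$ is compatible on every chief factor
of $G$.

For $s=2$, the argument in part (a) below is used in \cite{GM,GMT}.

\begin{lem}\label{lem:basic}
 With the above notation:
 \begin{enumerate}[\rm(a)]
  \item If $N$ is an abelian $p'$-group, then compatibility and rigidity are
   both equivalent to the product of the $[N,A_i]$ being direct.
  \item Let $\cA$ be compatible on $N$, with $O_p(N)=1$. If $a\in A_i$ acts on
   $N$ like an element of $\langle A_j\mid j\ne i\rangle$, then $a$
   centralizes $N$.
 \end{enumerate}
\end{lem}

\begin{proof}
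(a) If the $A_i^{n_i}$ generate a $p$-group, they lie in $Q^n$ for some
$n\in N$. For $a\in A_i$ the elements $a^{n_i},a^n$ of $Q^n$ agree modulo $N$,
so they are equal. Thus compatibility implies rigidity. The rest follows from
$[N,Q]=\prod_i[N,A_i]$ and $|N:C_N(H)|=|[N,H]|$ for $H\le Q$.

(b) We may assume that $Q$ is faithful. Then $\langle a,a^n\rangle$ is a
$p$-group for all $n\in N$. By Baer--Suzuki $a\in O_p(N\langle a\rangle)$, so
$[N,a]\le O_p(N)=1$.
\end{proof}

A finite $Q$-set $\Omega$ is a \emph{forest} for $\cA$ if
$$|\Omega|-|\Omega/Q|=\sum_i\bigl(|\Omega|-|\Omega/A_i|\bigr).$$
Counting vertices, edges and components shows that for $s=2$ this agrees with
the earlier definition. Equivalently, $\cA$ is rigid on the permutation module
$\FF_r\Omega$, where $r\ne p$ is a prime. Orbits of forests are forests by
Lemma~\ref{lem:basic}(a), and so are disjoint unions of forests. Let $R(\cA)$
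be the intersection of the kernels of all forests. It is itself the kernel of a
nonempty forest. Any homomorphism $\phi$ defined on $Q$ maps $R(\cA)$ into
$R(\phi(\cA))$.

We note two cases where $R(\cA)=1$. If at most one $A_i$ is nontrivial, the
regular action is a forest. If the nontrivial members of $\cA$ are just two
distinct groups of order $2$, then the action on the cosets of either one is a
forest, its graph being a path.

Now let $M$ be a maximal subgroup of $Q$. We say that $N\ne1$ is \emph{induced
from $(M,N_0)$} if $N=N_0\times\cdots\times N_{p-1}$, where the factors are
normalized by $M$ and permuted transitively by $Q$. We then write
$\pi:N\rtimes M\to N_0\rtimes M$ for the projection.

If $A_1$ is the only member of $\cA$ not contained in $M$, we choose
$t\in A_1\setminus M$ and set
$$\cA'=\bigl(A_1\cap M,\ A_i^{t^j}\ \ (2\le i\le s,\ 0\le j<p)\bigr).$$
The group generated by $\cA'$ is normalized by $t$ and contains $t^p$, so it is
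$M$. The passage from $\cA$ to $\cA'$ develops the induction in
\cite[Cor.~2.2]{GM}.

\begin{lem}\label{lem:one}
 Suppose that $A_1$ is the only member of $\cA$ not contained in $M$. In
 {\rm(a)} and {\rm(b)} let $N$ be induced from $(M,N_0)$.
 \begin{enumerate}[\rm(a)]
  \item $\cA$ is rigid on $N$ if and only if $\cA'$ is rigid on $N_0$.
  \item If $\cA$ is compatible on $N$, then $\cA'$ is compatible on $N_0$.
  \item $R(\cA)\le R(\cA')$.
 \end{enumerate}
\end{lem}

\begin{proof}
Projection gives $C_N(Q)\cong C_{N_0}(M)$ and
$C_N(A_1)\cong C_{N_0}(A_1\cap M)$. For $i\ge2$ we have
$|C_N(A_i)|=\prod_j|C_{N_0}(A_i^{t^j})|$. This proves (a).

Given $u_{ij}\in N_0$, put $n_i=\prod_ju_{ij}^{t^{-j}}$. The $p$-group
$\langle A_1,A_2^{n_2},\ldots,A_s^{n_s}\rangle$ contains $A_1\cap M$ and the
groups $A_i^{n_it^j}$, and $\pi$ maps the latter to $(A_i^{t^j})^{u_{ij}}$.
Since we may conjugate all members of $\cA'$ simultaneously by an element of
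$N_0$, (b) follows.

Finally, let $\Delta$ be a nonempty forest for $\cA'$ with kernel $R(\cA')$.
By (a) applied to permutation modules, the $Q$-set induced from $\Delta$ is a
forest for $\cA$. Its kernel lies in $R(\cA')$.
\end{proof}

\begin{lem}\label{lem:two}
 Let $N$ be induced from $(M,N_0)$ with $O_p(N)=1$, and let $\cA$ be
 compatible on $N$. If $A_1,A_2\not\le M$, then $p=2$, the groups $A_1,A_2$
 induce distinct groups of order $2$ on $N$, and all other $A_i$
 centralize $N$.
\end{lem}

\begin{proof}
We begin with an observation on $X=N_0\rtimes M$. Let $m\in M$ and
$T\subseteq X$ be such that $\langle T,g\rangle$ is a $p$-group for all
$g\in N_0m$. Then the Sylow $p$-subgroups containing $T$ cover $N_0m$. Each
Sylow $p$-subgroup contains exactly $|N_0|_p$ elements of this coset, and $X$
has at most $|N_0|_{p'}$ Sylow $p$-subgroups. So all of them contain $T$, that
is, $T\subseteq O_p(X)$.

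Choose $a\in A_1$ and $b\in A_2$ with $aM=bM\ne M$, and number the factors so
that $N_j=N_0^{a^j}$. Let $n=n_1\cdots n_{p-1}$ with $n_j\in N_j$, and put
$m_j=b^ja^{-j}\in M$. Then
$$\pi\bigl((b^n)^ja^{-j}\bigr)=n_j^{b^{-j}}m_j\qquad(1\le j<p).$$
As $n$ varies, these elements run independently through the cosets $N_0m_j$.
If $p>2$, the observation gives $N_0m_2\subseteq O_p(X)$, so $N_0$ is a
$p$-group, which it is not.

Hence $p=2$. Let $K=\langle A_i\mid i\ne2\rangle$. As $\langle K,b^n\rangle$
is a $2$-group for all $n$, the observation gives $K\cap M\le O_2(X)$. So
$K\cap M$ centralizes $N_0$. Being normalized by $a$, it centralizes $N$. Thus
$K$ induces a group of order $2$ on $N$, and by symmetry so does
$\langle A_i\mid i\ne1\rangle$. Now apply Lemma~\ref{lem:basic}(b).
\end{proof}

\section{Proof of Theorems~\ref{thm:exact} and~\ref{thm:chief}}\label{sec:proof}

We need two general lemmas. The first lets us pass from compatibility back to
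Baer--Fischer pairs.

\begin{lem}\label{lem:conj}
 Let $G=N\langle a,b\rangle$ be a finite group with $N$ normal. If
 $\langle a,b^n\rangle$ is a $p$-group for all $n\in N$, then $(a,b)$ is a
 Baer--Fischer pair in $G$.
\end{lem}

\begin{proof}
Let $g\in G$ and choose a word $w$ with $g\in w(a,b)N$. Define
$$f:b^N\to(b^g)^N,\qquad f(c)=c^{w(a,c)}.$$
In the $p$-group $\prod_{c\in b^N}\langle a,c\rangle$ consider
$\mathbf a=(a)_c$ and $\mathbf b=(c)_c$. Conjugate elements of the $p$-group
$\langle\mathbf a,\mathbf b\rangle$ agree modulo its Frattini subgroup, so this
group is generated by $\mathbf a$ and $\mathbf b^{w(\mathbf a,\mathbf b)}$.
Hence there is a single word $v$ with $c=v(a,f(c))$ for all $c\in b^N$. Thus
$f$ is injective. Its domain and range have the same size, so $b^g=f(c)$ for
some $c\in b^N$. Then $\langle a,b^g\rangle\le\langle a,c\rangle$ is a
$p$-group.
\end{proof}

\begin{lem}\label{lem:chief}
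 A $p$-element $z$ of a finite group $G$ lies in $O_p(G)$ if it centralizes
 every chief factor that is not a $p$-group.
\end{lem}

\begin{proof}
Let $N$ be a minimal normal subgroup and $H/N=O_p(G/N)$. By induction $z\in H$,
and we are done if $N$ is a $p$-group. Otherwise $z\in C_H(N)$. This normal
subgroup is nilpotent, since its quotient by the central subgroup $Z(N)$ is a
$p$-group.
\end{proof}

\begin{prop}\label{prop:main}
 Let $\cA$ be compatible on $N$, where $N$ is either an elementary abelian
 $r$-group with $r\ne p$, or a direct product of nonabelian simple groups. In
 the second case assume that $p\ge5$, or that $p=3$ and all $A_i$ are cyclic.
 Then $R(\cA)$ centralizes $N$. If $p\ge5$, then $\cA$ is rigid on $N$.
\end{prop}

\begin{proof}
In the abelian case Lemma~\ref{lem:basic}(a) gives rigidity. It also allows us
to extend scalars, so we regard $N$ as a $kQ$-module, where the finite field
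$k$ contains the $|Q|$th roots of unity. We use induction on $\dim_kN$,
respectively on the number of simple factors. We may thus assume that $N$ is
irreducible, respectively that $Q$ is transitive on the simple factors.

Suppose that $\dim_kN>1$, respectively that $N$ is not simple. Then $N$ is
induced from some $(M,N_0)$; for modules this holds because irreducible
representations of $p$-groups are monomial. If two members of $\cA$ are not
contained in $M$, then $p=2$, and by Lemma~\ref{lem:two} the image of $\cA$ in
$\Aut(N)$ has trivial $R$. Otherwise $\cA'$ is defined (after renumbering), and
it is compatible on $N_0$ by Lemma~\ref{lem:one}(b). Its members are cyclic if
those of $\cA$ are. By induction and Lemma~\ref{lem:one}(c), $R(\cA)$
centralizes $N_0$. As it is normal in $Q$, it centralizes $N$. For $p\ge5$,
rigidity follows from Lemma~\ref{lem:one}(a).

If $\dim_kN=1$, at most one $A_i$ acts nontrivially by
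Lemma~\ref{lem:basic}(a), and we are done. So let $N$ be nonabelian simple, and
replace $Q$ by its image in $\Aut(N)$. Again both claims are clear if at most
one $A_i$ is nontrivial. By Lemma~\ref{lem:conj}, any nontrivial $a\in A_i$ and
$b\in A_j$ with $i\ne j$ form a Baer--Fischer pair in the almost simple group
$N\langle a,b\rangle$. For $p\ge5$, an almost simple group has no Baer--Fischer
pair of elements of order $p$, by \cite[Thm.~8.4]{GMT}. For $p=3$ we have
$R(\cA)=1$ by Proposition~\ref{prop:3} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Part (a) follows from Proposition~\ref{prop:main} and Lemma~\ref{lem:chief}.

For (b), let $Q=\langle A,B\rangle$, take a forest $\Omega$ with kernel
$R(A,B)$, and put $N=\FF_r\Omega$ and $G=N\rtimes Q$ with $r\ne p$. Then
$O_p(G)=C_Q(N)=R(A,B)$. For $h\in Q$ the pair $(A,B^h)$ generates $Q$, and
$|C_N(B^h)|=|C_N(B)|$. So this pair is rigid on $N$, and
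$\langle A,B^{hn}\rangle$ is a $p$-group for all $n\in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chief}]
If $(A,B)$ is a Baer--Fischer pair then so is $(A,B^g)$, and the factorizations
are the rigidity statement of Proposition~\ref{prop:main}.

Conversely, assume the factorizations. Let $N$ be a minimal normal subgroup of
$G$ and $g\in G$. By induction $\langle A,B^g\rangle N/N$ is a $p$-group, so we
may assume that $N$ is not a $p$-group. By Sylow's theorem
$\langle A,B^{gn}\rangle$ is a $p$-group for some $n\in N$. Write
$n^{-1}=c_1c_2$ with $c_1\in C_N(B^{gn})$ and $c_2\in C_N(A)$. Then
$\langle A,B^g\rangle=\langle A,B^{gn}\rangle^{c_2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Put $Q=\langle A,B\rangle$.

(a) Suppose that $[A,B]\not\le O_p(G)$. By Theorem~\ref{thm:exact}, $[A,B]$
acts nontrivially on some transitive forest $\Omega$. Let $M$ be a maximal
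subgroup of $Q$ containing a point stabilizer. Then $N=\FF_r\Omega$ is induced
from $(M,N_0)$, where $N_0$ is spanned by any one $M$-orbit. If $A,B\not\le M$,
then by Lemma~\ref{lem:two} their images are groups of order $2$ generating a
nonabelian dihedral $2$-group. This maps onto $Z_2\wr Z_2$ as required.

So assume that $B\le M$, let $t\in A\setminus M$, and choose $N_0$ so that $B$
acts nontrivially on it. By Lemmas~\ref{lem:one}(b) and~\ref{lem:basic}(b),
$$K=\langle A\cap M,B^t,\ldots,B^{t^{p-1}}\rangle$$
does not contain $B$. Hence there is an epimorphism $\lambda:M\to Z_p$ which is
trivial on $K$, and so nontrivial on $B$. For $0\le j,l<p$, the map
$\lambda_j(m)=\lambda(m^{t^{-j}})$ is trivial on $A\cap M$, and is nontrivial
on $B^{t^l}$ exactly when $l=j$. Factor out the normal subgroup
$\bigcap_j\ker\lambda_j$ of $Q$. Then $M$ becomes the direct product of the
images of the $B^{t^j}$, each of order $p$, and $A$ becomes a group of order
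$p$ permuting them.

(b) We may assume that $O_p(G)=1$, so that $Q$ has a faithful forest $\Omega$.
If $v\in N=\FF_r\Omega$ is fixed by $xy$, then
$v^x-v=v^{y^{-1}}-v\in[N,x]\cap[N,y]=0$. Hence $xy$ and $Q$ have the same
orbits on $\Omega$ (a known property of tree-like permutations, see
\cite[\S6.7]{Ne}). So $Q$ embeds in a direct power of a Sylow $p$-subgroup of
$\fS_{p^n}$, which has exponent $p^n$ and derived length $n$.
\end{proof}

Part (a) contains Theorem~\ref{thm:main} for odd $p$. The next example compares
its hypothesis with the condition on sections.

\begin{exmp}\label{ex:triangle}
Let $p\ge5$ and $\Gamma=\langle x,y\mid x^p=y^p=(xy)^p=1\rangle$. The elements
of order $p$ in $Z_p\wr Z_p$ lie in the union of two maximal subgroups, whereas
any two of $x,y,xy$ generate $\Gamma$. So $Z_p\wr Z_p$ is not a quotient of
$\Gamma$. On the other hand, $\Gamma$ has a normal subgroup of index $p$ which
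is a surface group of genus $(p-1)/2\ge2$, and this maps onto a free group of
rank $2$. Hence every finite $p$-group is a section of a finite $p$-quotient
of $\Gamma$.
\end{exmp}

\section{Pairs of $3$-elements}\label{sec:3}

We first look at the basic example.

\begin{exmp}\label{ex:G2}
Let $L=G_2(3^f)$, with simple roots $\alpha$ (short) and $\beta$ (long), and
let $U$ be the corresponding Sylow $3$-subgroup. By the commutator relations in
characteristic $3$, the group $Z=X_{2\alpha+\beta}X_{3\alpha+2\beta}$ is
central in $U$ and contains $\gamma_3(U)$, and
\begin{equation}\label{eq:G2}
\begin{aligned}
 {}[x_\beta(s),x_\alpha(t),x_\alpha(t')]&=x_{2\alpha+\beta}(\pm stt'),\\
 [x_\beta(s),x_\alpha(t),x_\beta(s')]&=x_{3\alpha+2\beta}(\pm ss't^3).
\end{aligned}
\end{equation}
So a Borel subgroup normalizes a root subgroup of each length. By the Bruhat
decomposition, any pair consisting of a short and a long root subgroup is
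conjugate to $(X_\gamma,X_\delta)$ for some roots $\gamma,\delta$. Such a pair
either commutes or is conjugate to $(X_\alpha,X_\beta)$.

In particular $(X_\alpha,X_\beta)$ is a Baer--Fischer pair. Since both
commuting and noncommuting pairs occur, $L\ne C_L(X_\alpha)C_L(X_\beta)$. Thus
Theorem~\ref{thm:chief} fails for $p=3$. Now let $f\ge2$. A homomorphism on
$\langle X_\alpha,X_\beta\rangle$ which maps $X_\beta$ to a group of order $3$
kills some $x_\beta(s)\ne1$. By \eqref{eq:G2} it kills $Z$, so its image has
class at most $2$ and is not $Z_3\wr Z_3$. Thus the conclusion of
Corollary~\ref{cor:main}(a), and hence that of Theorem~\ref{thm:exact}(a),
fails for these noncyclic $3$-groups.
\end{exmp}

For elements, the groups that arise will be covered by the following lemma.

\begin{lem}\label{lem:243}
 Let $Q=\langle a,b\rangle$ with $a,b$ of order $3$. Then
 $R(\langle a\rangle,\langle b\rangle)=1$ in each of the following cases:
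 \begin{enumerate}[\rm(1)]
  \item $|Q|=9$;
  \item $Q=\langle a\rangle\wr\langle b\rangle$;
  \item $Q$ has class at most $3$ and order at least $3^5$.
 \end{enumerate}
\end{lem}

\begin{proof}
In (1) use the forests $Q/\langle a\rangle$ and $Q/\langle b\rangle$. In (2)
the natural action on $9$ points is a forest, as $a$ has $7$ orbits and $b$
has $3$.

The largest quotient of class at most $3$ of the free product $Z_3*Z_3$ has
lower central factors of orders at most $9,3,9$. So in (3) it is $Q$, and
$|Q|=3^5$. Hence $Q$ maps onto both $\langle a\rangle\wr\langle b\rangle$ and
$\langle b\rangle\wr\langle a\rangle$, with kernels of order $3$. The kernels
differ, since the normal closure of $a$ is abelian in only one of the two
quotients. Now (2) gives the claim.
\end{proof}

The group of order $3^5$ already appears in \cite[\S4]{GM}, where it is found
by machine computation. We need to identify the group generated by every pair.

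\begin{prop}\label{prop:3}
 Let $L$ be a finite nonabelian simple group and let
 $a_1,\ldots,a_s\in\Aut(L)$, $s\ge2$, be nontrivial $3$-elements. Suppose that
 $(a_i,a_j)$ is a Baer--Fischer pair in $L\langle a_i,a_j\rangle$ whenever
 $i\ne j$. Then $s=2$ and $R(\langle a_1\rangle,\langle a_2\rangle)=1$.
\end{prop}

\begin{proof}
By \cite[Thm.~4.2]{GM}, a Baer--Fischer pair of nontrivial $3$-elements in an
almost simple group with socle $L$ consists of a long root element $a\in L$ and
an element $b$ of order $3$, where either
\begin{enumerate}[\rm(1)]
 \item $L=G_2(3^f)$ and $b$ is a short root element; or
 \item $L=\OO_8^+(3^f)$ or ${}^3D_4(3^f)$ and $b$ is a graph automorphism with
  centralizer $G_2(3^f)$.
\end{enumerate}
Exactly one member of each pair is a long root element, so $s=2$. Put
$Q=\langle a,b\rangle$.

\smallskip
Case 1. $L=G_2(3^f)$.

By Example~\ref{ex:G2}, either $|Q|=9$, or $Q$ has class $3$ and
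$|\gamma_3(Q)|\ge9$. So Lemma~\ref{lem:243} applies.

\smallskip
Case 2. $L=\OO_8^+(3^f)$ or ${}^3D_4(3^f)$.

Let $\bG\ge L$ be the adjoint algebraic group of type $D_4$ over
$\overline{\FF}_3$, let $\tau$ be its standard triality automorphism, and let
$\bH=C_\bG(\tau)$, of type $G_2$. By \cite[Prop.~4.9.2]{GLS} we may assume that
$b=\tau$.

Let $\bZ$ be the root subgroup of the highest root, $\bP=N_\bG(\bZ)$, and $\bY$
the unipotent radical of $\bP$. Then $\bY/\bZ=V\otimes V\otimes V$, where $V$
is the natural module for $\SL_2$, and $\tau$ permutes the factors cyclically.
The commutator map to the central subgroup $\bZ$ is the tensor cube of the
alternating form on $V$. The group $\bH$ contains $\bZ$, the root subgroup
$\bX$ of the central node, and a subgroup of type $A_1$ acting diagonally on
the three factors. Also $\bH\cap\bP$ is parabolic of codimension $5$ in $\bH$.

We claim that $a$ is $\bH$-conjugate into $\bY$. The root subgroups of $\bG$
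form the irreducible variety $\bG/\bP$, of dimension $9$. Those contained in
$\bY$ form a closed $\bP$-stable subset $\cY$. By the Bruhat decomposition,
$\cY$ consists of $\bZ$ and the $\bP$-conjugates of $\bX$. The latter map onto
the lines $\langle v_1\otimes v_2\otimes v_3\rangle$, with a one-dimensional
family of $\bY$-conjugates over each line. So the set $\cY^\circ$ of those for
which the $v_i$ are pairwise independent has dimension at least $4$. For
$\bX_1\in\cY^\circ$ we have $[\bX_1,\bX_1^\tau]=\bZ$. Therefore translates of
$\cY^\circ$ by different cosets of $\bH\cap\bP$ in $\bH$ are disjoint, and the
union of the $\bH$-translates of $\cY$ has dimension $9$. This union is closed
because $\bH\cap\bP$ is parabolic. The claim follows.

So let $a\in\bY$, with image $v_1\otimes v_2\otimes v_3$. If $a\in\bZ$, or if
all $v_i$ are proportional, then $a$ is $\bH$-conjugate into $\bX\bZ\le\bH$,
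and $|Q|=9$. Otherwise the images of $a,a^\tau,a^{\tau^2}$ in $\bY/\bZ$ are
linearly independent. Put
$$c=[a,a^\tau]=[a^\tau,a^{\tau^2}]=[a^{\tau^2},a]\in\bZ.$$
Then $c$ is central in $Q$ and
$Q/\langle c\rangle=\langle a\rangle\wr\langle\tau\rangle$. If $c=1$ we are in
case (2) of Lemma~\ref{lem:243}. If $c\ne1$ then $|Q|=3^5$ and
$\gamma_3(Q)\le\langle c,n\rangle$, where $n=aa^\tau a^{\tau^2}$. As
$[a,n]=cc^{-1}=1$ and $n^\tau=n^a=n$, the element $n$ is central. So we are in
case (3).
\end{proof}

\section{Pairs of $2$-elements}\label{sec:2}

Again we start with an example involving noncyclic subgroups.

\begin{exmp}\label{ex:Sp4}
Let $L=\Sp_4(2^f)$ with $f\ge3$. As in Example~\ref{ex:G2}, the two simple root
subgroups form a Baer--Fischer pair whose centralizers do not factorize $L$.
Here
$$[x_\alpha(t),x_\beta(s)]=x_{\alpha+\beta}(st)\,x_{2\alpha+\beta}(st^2).$$
Suppose that $\langle X_\alpha,X_\beta\rangle$ maps onto $Z_2\wr Z_2$, with
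$X_\alpha$ going to a group of order $2$. The image of the above commutator is
then $\operatorname{Tr}(s(\lambda t+\mu t^2))$ for some $(\lambda,\mu)\ne(0,0)$,
where $\operatorname{Tr}$ is the trace to $\FF_2$. This forces
$\lambda t+\mu t^2$ to have $2^{f-1}>2$ roots, which is impossible. So the
conclusions of Corollary~\ref{cor:main}(a) and Theorem~\ref{thm:exact}(a) fail
here.
\end{exmp}

We now prove Theorem~\ref{thm:main} for $p=2$, in which case
$Z_2\wr Z_2=D_8$. Let $(G,x,y)$ be a counterexample, and put
$Q=\langle x,y\rangle$ and $z=[x,y]$. Choose it with $|G|$ minimal and then
with $|Q|$ minimal. Then $O_2(G)=1$ and $z\ne1$. By Baer--Suzuki,
$\langle x\rangle\cap\langle y\rangle=1$. For a group $H$, we write $H^m$ for
the subgroup generated by its $m$th powers.

\begin{lem}\label{lem:Q}
 The elements $x^2,y^2$ are central in $Q$, and $z$ is an involution in
 $\langle x^4\rangle\times\langle y^4\rangle$.
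\end{lem}

\begin{proof}
Let $\bar Q=Q/Q^4\gamma_3(Q)$. In this group $(ab)^4=a^4b^4[b,a]^6$, so
commutators have order at most $2$. Hence $\Phi(\bar Q)$ is central and
elementary abelian. Suppose that $\bar z\ne1$. The quotient of $\bar Q$ by any
hyperplane of $\Phi(\bar Q)$ avoiding $\bar z$ is nonabelian of order $8$, and
so is quaternion. These hyperplanes intersect trivially, so
$\bar x^2=\bar y^2=\bar z$. It follows that $|Q:Q'|=4$. By Taussky's theorem
\cite[III.11.9]{Hu}, $Q$ is dihedral, semidihedral or generalized quaternion.
Having no quotient $D_8$, it is quaternion of order $8$. This contradicts
$\langle x\rangle\cap\langle y\rangle=1$.

Thus $\bar Q$ is abelian, so $Q'\le Q^4$, that is, $Q$ is powerful. By
\cite[Thm.~2.7]{DDMS} we have $Q^4=\langle x^4,y^4\rangle$ and
$(Q^4)^2[Q^4,Q]=\langle x^8,y^8\rangle$. Therefore
$[x^2,y]=z^xz\in\langle x^8,y^8\rangle$. So $H=\langle x^2,y\rangle$ has
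$H/H^4$ abelian, and has no quotient $D_8$. As $H<Q$, minimality gives
$[x^2,y]=1$. Likewise $[x,y^2]=1$. Hence $z\in\langle x^4,y^4\rangle$ is
central, and $z^2=[x^2,y]=1$.
\end{proof}

\begin{lem}
 $G$ is almost simple, and $G=LQ$ where $L$ is its socle.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:chief}, $z$ acts nontrivially on a chief factor $X$ which is
not a $2$-group. If $X$ is abelian, then $(x,y)$ is a Baer--Fischer pair in the
solvable group $X\rtimes Q$ by Lemma~\ref{lem:conj}.
Corollary~\ref{cor:main}(a) gives $z\in O_2(X\rtimes Q)$, a contradiction. So
$z$ acts nontrivially on the product $N$ of a $Q$-orbit of nonabelian simple
factors of $X$.

Suppose that $N$ is not simple, so that it is induced from some $(M,N_0)$. If
$x,y\notin M$, then $x^2$ and $y^2$ centralize $N$ by Lemma~\ref{lem:two}, and
hence so does $z$. So by symmetry let $y\in M$. Then
$(\langle x^2\rangle,\langle y\rangle,\langle y^x\rangle)$ is compatible on
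$N_0$. By Lemma~\ref{lem:Q}, $y^x=yz\in\langle x^2,y\rangle$ and
$y\in\langle x^2,y^x\rangle$. By Lemma~\ref{lem:basic}(b), both $y$ and $y^x$
centralize $N_0$. So $y$ centralizes $N$, and again so does $z$.

Thus $N$ is simple. By Lemma~\ref{lem:conj}, the subgroup of $\Aut(N)$
generated by $N$ and the image of $Q$ is a counterexample. It is a section of
$G$, so it is $G$ by minimality.
\end{proof}

Let $x_0,y_0$ be the involutions in $\langle x\rangle,\langle y\rangle$, and
let $E$ be the four-group $\langle x_0,y_0\rangle$. Interchanging $x$ and $y$
if necessary, we have $z=x_0$ or $z=x_0y_0$. Thus $E=\langle z,y_0\rangle$ and
$x_0\in\langle x^4\rangle$. If $z\ne x_0$, then also
$y_0\in\langle y^4\rangle$.

\begin{lem}\label{lem:E}
 The following hold.
 \begin{enumerate}[\rm(a)]
  \item $z\in O_2(C_G(e))$ for all $1\ne e\in E$.
  \item $x_0$ and $y_0$ do not invert conjugate nontrivial elements of odd
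   order.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) If $y\ne y_0$ then $E\le Z(Q)$. So $Q\le C_G(e)<G$ and minimality applies.
If $y=y_0$ then $z=x_0$ and $E=\{1,z,y,y^x\}$, so it suffices to treat $e=y$.
For $h\in C_G(y)$, the group $\langle z,z^h\rangle$ lies in the $2$-group
$\langle z,y^{xh}\rangle\langle y\rangle$. Now apply Baer--Suzuki in $C_G(y)$.

(b) Suppose that $x_0$ and $y_0^g$ both invert $s\ne1$ of odd order. Then
$w=x_0y_0^g$ is a $2$-element commuting with $s$, so $x_0y_0^{gs}=ws^2$ is not
a $2$-element, a contradiction.
\end{proof}

Let $\cO$ be the class of simple groups of Lie type in odd characteristic,
without $\PSp_4(3)\cong\PSU_4(2)$ and ${}^2G_2(3)'\cong\PSL_2(8)$. It contains
$\fA_5$, $\fA_6$, $\PSL_3(2)$ and $G_2(2)'$.

\begin{lem}\label{lem:even}
 $L\in\cO$.
\end{lem}

\begin{proof}
Otherwise $L$ is $\fA_n$ with $n\ge7$, a sporadic group, the Tits group, or a
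group of Lie type in characteristic $2$. For these socles, the Baer--Fischer
pairs $(c,d)$ of involutions are determined in \cite[Thm.~5.14, Props.~5.15
and~5.16]{GM}. We use two features of the list.
\begin{enumerate}[\rm(i)]
 \item If $d\notin L$ and $c$ is not a transposition, then $C_L(d)$ is one of
  $\fS_{n-2}$, $\OO_8^+(2){:}\fS_3$, $\Sp_{2m}(q)$, $F_4(q)$, ${}^2B_2(q)$,
  ${}^2F_4(q)$, with $q$ even. In particular $O_2(C_L(d))=1$.
 \item If $c,d\in L$, then $L$ is of Lie type in characteristic $2$ and is not
  the Tits group.
\end{enumerate}
In all these cases $\Out(L)$ has abelian Sylow $2$-subgroups, so $z\in L$.
Hence $O_2(C_L(y_0))\ne1$ by Lemma~\ref{lem:E}(a). As $x_0$ is a square, (i)
gives $y_0\in L$. Then $E\le L$, and (ii) applies.

By \cite[Thm.~4.6]{GMT}, a Baer--Fischer pair of nontrivial unipotent elements
of $L$ consists of involutions, and exists only if $L=\Sp_{2m}(q)$ or $F_4(q)$.
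So an element $u$ of order $4$ in $\langle x\rangle$ lies outside $L$. Since
$u$ is a square, it is the product of an inner automorphism and a nontrivial
field automorphism.

Let $U$ be a $u$-invariant Sylow $2$-subgroup of $L$. The parabolic subgroups
$P$ of semisimple rank one containing $U$ generate $L$, and are normalized by
$u$. If $y_0^L\cap U\subseteq O_2(P)$, then $P$ normalizes $y_0^L\cap U$. This
cannot hold for all $P$. So for some $P$ there is a conjugate $d$ of $y_0$ in
$U\setminus O_2(P)$. The Sylow $2$-subgroups of $P$ form a projective line with
$q+1$ points, on which $P$ is transitive and $d$ has exactly one fixed point.
For $h\in P$ the $2$-group $\langle u,d^h\rangle$ fixes a point. Hence $u$
fixes every point. But $u$ acts as a semilinear map with nontrivial field
automorphism, a contradiction.
\end{proof}

\begin{lem}\label{lem:odd}
 $L\notin\cO$.
\end{lem}

\begin{proof}
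Suppose that $L\in\cO$ has characteristic $r$. We first show that $E$
centralizes no $r$-subgroup $S\ne1$ of $L$. Suppose it does, and let
$W=O_r(N_G(S))$. By the Borel--Tits theorem $W=F^*(N_G(S))$; see
\cite[Cor.~3.1.4]{GLS}. By coprime action, $W$ is generated by the groups
$C_W(e)$ with $1\ne e\in E$. By Lemma~\ref{lem:E}(a),
$[C_W(e),z]\le W\cap O_2(C_G(e))=1$. So $z$ centralizes $W$ and thus lies in
$W$, which is absurd.

Now $E\le O_2(C_G(y_0))$ centralizes every component of $C_G(y_0)$. So no such
component has order divisible by $r$. By the description of involution
centralizers in \cite[Thm.~4.2.2, Table~4.5.1 and Prop.~4.9.1]{GLS}, this
leaves the following three cases.

\smallskip
Case 1. $L=\PSL_2(q)$, and $y_0\in\PGL_2(q)$ or $q=9$.

As $\Out(L)$ is abelian, $z\in L$. If $z\ne x_0$ then $y_0$ is a square, which
in the present case forces $y_0\in L$. So $x_0\in L$ in any event. As $L$ has a
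single class of involutions, $y_0\notin L$ by Baer--Suzuki.

Suppose that $y_0\in\PGL_2(q)$, a group with one class of outer involutions.
Each of its cyclic subgroups of order $q\pm1$ is inverted both by an inner and
by an outer involution. One of $q\pm1$ is not a power of $2$, which contradicts
Lemma~\ref{lem:E}(b). Otherwise $q=9$, and we may identify
$L\langle y_0\rangle$ with $\fS_6$ so that $y_0=(1\,2)$. Both $y_0$ and
$(1\,2)(4\,5)$ invert $(1\,2\,3)$, with the same contradiction.

\smallskip
Case 2. $L=\PSL_3(3)$ or $\PSU_3(3)$, or $L=G_2(3)$ and $y_0\in L$.

Here $|\Out(L)|=2$, and $L$ has one class of involutions \cite{At}. So
$x_0\in L$ and $y_0\notin L$, which excludes $G_2(3)$. In the other two groups
the outer involutions form one class, and $C_L(y_0)\cong\fS_4$. If $i$ is a
transposition in this centralizer, then $i$ and $iy_0$ invert the same element
of order $3$. This contradicts Lemma~\ref{lem:E}(b).

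\smallskip
Case 3. $L=\mathrm{P}\Omega(V)$ is one of $\OO_6^\pm(3)$, $\OO_7(3)$,
$\OO_8^+(3)$, and $y_0$ is induced by an isometry of order $2$ whose
eigenspaces have dimensions between $2$ and $4$.

The $2$-elements of $\Out(L)$ have order at most $4$, so $x_0\in L$. Every
involution of $L$ is $\Aut(L)$-conjugate to one induced by an isometry of order
$2$; see \cite[Table~4.5.1]{GLS}, using triality when $\dim V=8$. The
description of $y_0$ came from the structure of its centralizer, so it is
unaffected by such a conjugation. Hence we may assume that both $x_0$ and $y_0$
come from isometries of order $2$. We choose their signs so that the
$(+1)$-eigenspaces have dimension at least $3$, and therefore contain nonzero
singular vectors.

For $u\ne0$ singular and $v\in u^\perp$ nonsingular, the map
$$T_{u,v}:w\mapsto w+(w,u)v-(w,v)u-\tfrac12(v,v)(w,u)u$$
is an element of order $3$ in $\Omega(V)$, with inverse $T_{u,-v}$. So it is
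inverted by any isometry which fixes $u$ and negates $v$. Thus $x_0$ inverts
some $T_{u,v}$. The $(-1)$-eigenspace of $y_0$ has dimension at least $2$, so
it contains vectors of both nonzero norms. Thus $y_0$ inverts some $T_{u',v'}$
with $(v',v')=(v,v)$.

By Witt's theorem some isometry maps $u$ to $u'$ and $v$ to $v'$. It may be
taken in $\Omega(V)$, since there are reflections of both spinor norms fixing
$u$ and $v$. So $T_{u,v}$ and $T_{u',v'}$ are conjugate in $L$, contrary to
Lemma~\ref{lem:E}(b).
\end{proof}

Lemmas~\ref{lem:even} and~\ref{lem:odd} contradict each other, and
Theorem~\ref{thm:main} is proved.

\end{document}
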